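\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\B}{\mathcal{B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Radial solutions of the logarithmic Schr\"odinger equation]{On the radial solutions of the logarithmic Schr\"odinger equation: a short proof of multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of d'Avenia, Montefusco and Squassina that the logarithmic Schr\"odinger equation has radial standing waves of arbitrarily large energy. After a rescaling, the radial equation is a perturbation of Bessel's equation, and every parameter at which the number of zeros jumps gives a solution. No critical point theory or functional inequality is used.
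\end{abstract}

\maketitle

\section{Introduction}
\noindent
Bia\l ynicki-Birula and Mycielski \cite{BM} proposed the equation
\[
i\partial_t\phi+\Delta\phi+\phi\log|\phi|^2=0
\]
as a model of nonlinear wave mechanics. Its standing waves $\phi=e^{i\omega t}u(x)$, with $\omega$ and $u$ real, correspond to the solutions of
\begin{equation}\label{problem}
-\Delta u+\omega u=u\log u^2,\qquad u\in H^1(\rn).
\end{equation}
One solution is explicit, the Gausson $\exp\{(\omega+n-|x|^2)/2\}$. The energy attached to \eqref{problem} is
\[
J(u)=\frac12\int|\nabla u|^2+\frac{\omega+1}{2}\int u^2-\frac12\int u^2\log u^2 .
\]
The main theorem of d'Avenia, Montefusco and Squassina \cite[Theorem 1.1]{DMS} says that, for $n\geq3$, there are radial solutions along which $J$ diverges.

Since $J$ takes the value $+\infty$ on $H^1(\rn)$, a variational proof needs an additional device. In \cite{DMS} this is the theory of the weak slope. Alternatives are an Orlicz space \cite{Caz}, the splitting of $J$ into a $C^1$ part and a convex part \cite{SS,JS}, and approximation by smooth functionals \cite{Med,HY,HLLZ}. In each setting, multiplicity then rests on a symmetric minimax principle and a compactness argument. Shuai \cite{Shuai} used Nehari's method instead, and found radial solutions with any given number of nodes for $n\ge2$.

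The other classical route to radial solutions is shooting \cite{BLP,JK,MTW}. The closest result of this kind is the general theorem of Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY}, which covers the logarithm and gives nodal solutions tending to zero at infinity. Its proof is an induction on the number of nodes, with Pohozaev estimates on the successive nodal intervals. For the logarithm, shooting has also been used to prove uniqueness \cite{Troy,LSZ} and to study the Dirichlet problem \cite{CW}.

In this paper we show that the scaling of the logarithm reduces shooting to a very short argument, which yields the divergence of the energy as well. We prove the following statement, which contains \cite[Theorem 1.1]{DMS}.

\begin{theorem}\label{main}
Let $n\geq2$ and $\omega\in\R$. There are solutions $u_k\in H^1_{\rm rad}(\rn)\cap C^2(\rn)$ of \eqref{problem} such that $J(u_k)$ is finite for every $k$ and $J(u_k)\to+\infty$ as $k\to\infty$.
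\end{theorem}

\noindent
The proof starts from the substitution
\begin{equation}\label{scaling}
u(x)=e^{(\omega+1/\eps)/2}\,v\big(|x|/\sqrt\eps\big),\qquad \eps>0.
\end{equation}
Since $\log u^2=\omega+1/\eps+\log v^2$, the function $u$ satisfies the equation in \eqref{problem} whenever
\begin{equation}\label{ode}
v''+\frac{n-1}{r}\,v'+v+\eps\, v\log v^2=0,\qquad v(0)=1,\quad v'(0)=0.
\end{equation}
At $\eps=0$ this is a form of Bessel's equation, so the number of zeros of $v$ must jump at arbitrarily small values of $\eps$. At a jump the mechanical energy of $v$ is nonnegative, and the single identity \eqref{identity} shows that $v$ then decays. Finally, \eqref{scaling} gives $J(u)=\frac12\int u^2\geq c\,\eps^{n/2}e^{1/\eps}$. There is no induction on the nodes and no classification of the trajectories. Only textbook facts on ordinary differential equations are quoted.

Several of the ideas are classical. The use of negative energy as an open condition which excludes further zeros is standard in shooting, see \cite{BLP,MTW,CGY}. Producing zeros by rescaling large initial values is the method of McLeod, Troy and Weissler \cite{MTW}, and Bessel functions serve a similar purpose in \cite{IP}. Identity \eqref{identity} is of Pohozaev type, with the weight $r$ in place of $r^n$. The contribution of this paper is the short proof obtained by combining them in \eqref{ode}.

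The last section is not needed for Theorem~\ref{main}. There the same identity recovers the known existence of solutions with prescribed nodes \cite{CGY,Shuai}.

\begin{theorem}\label{nodal}
In Theorem~\ref{main} one can choose $u_k$, for every integer $k\geq0$, so that its radial profile has exactly $k$ zeros, all simple.
\end{theorem}

\subsection*{Notations}
\begin{enumerate}
\item The functions $g(s)=s\log s^2$ and $s^2\log s^2$ are set equal to $0$ at $s=0$, and $f_\eps(s)=s+\eps g(s)$;
\item $H^1_{\rm rad}(\rn)$ is the radial subspace of $H^1(\rn)$, and $B_R$ is the ball $\{|x|<R\}$;
\item integrals without a domain are over $\rn$, and $C$ stands for various positive constants.
\end{enumerate}

\section{The multiplicity result}

\subsection{Recalls on the Cauchy problem}
As $g$ is not Lipschitz at $0$, we use the basic existence theorem under Osgood's condition. See \cite{Har}: Chapter II, \S\S2--3 for existence and continuation, Chapter III, \S6 for uniqueness, and Chapter V, \S2 for continuity.

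\begin{theorem}\label{osgood}
Let $F:(0,\infty)\times\R^2\times\R\to\R^2$ be continuous. Assume that on each compact set
\[
|F(r,y,\eps)-F(r,z,\eps)|\leq Ch\log(1/h)\qquad\text{whenever } 0<h=|y-z|\leq1/e .
\]
Then, given $r_0>0$, the problem $y'=F(r,y,\eps)$, $y(r_0)=y_0$ has a unique maximal solution, which is jointly continuous in $(r,y_0,\eps)$. If it stays bounded for $r\geq r_0$, it is defined on all of $[r_0,\infty)$.
\end{theorem}

\noindent
This applies to the equation in \eqref{ode}, with $y=(v,v')$. Indeed, for $s$ in a bounded set and $0<h\leq1/e$,
\[
|g(s+h)-g(s)|\leq\int_s^{s+h}|2+\log t^2|\,dt\leq Ch+4\int_0^h\log(1/t)\,dt\leq Ch\log(1/h).
\]
The mechanical energy of a solution $v$ of \eqref{ode} and its derivative are
\begin{equation}\label{energy}
E=v'^2+v^2+\eps v^2(\log v^2-1),\qquad E'=-\frac{2(n-1)}{r}\,v'^2\leq0 .
\end{equation}
Since $t(\log t-1)\geq-1$, for $\eps\geq0$ we have $v'^2+v^2\leq E+\eps\leq E(0)+\eps=1$. Hence, as long as $v$ exists,
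\begin{equation}\label{bounds}
|v|\leq1,\qquad |v'|\leq1,\qquad\text{and so}\quad v\geq\tfrac12\ \text{ on }[0,\tfrac12].
\end{equation}

\begin{lemma}\label{cauchy}
For every $\eps\in[0,1]$, problem \eqref{ode} has a unique solution $v_\eps\in C^2([0,\infty))$. Its zeros are simple, and $\eps\mapsto v_\eps$ is continuous from $[0,1]$ to $C^1([0,R])$ for every $R>0$.
\end{lemma}

\begin{proof}
On $[0,\frac12]$ the problem is equivalent to
\[
v(r)=1-\int_0^r t\int_0^1 s^{n-1}f_\eps(v(st))\,ds\,dt,
\]
and by \eqref{bounds} any solution lies in $\{v\in C([0,\frac12]):|v-1|\leq\frac12\}$. Since $|f_\eps|,|f_\eps'|\leq4$ on $[\frac12,\frac32]$, the right-hand side maps this set into itself and is a contraction with constant $1/(2n)$. Its fixed point is continuous in $\eps$. Differentiating the formula shows that the fixed point is of class $C^2$ and that its derivative is also continuous in $\eps$. Theorem~\ref{osgood} with $r_0=\frac12$ and \eqref{bounds} extend these conclusions to $[0,\infty)$. A double zero would force $v_\eps\equiv0$ on $(0,\infty)$ by uniqueness, against $v_\eps(0)=1$.
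\end{proof}

\subsection{Trajectories of nonnegative energy}
Let $E_\eps$ be the function \eqref{energy} for $v=v_\eps$, let $N(\eps)\leq\infty$ be the number of zeros of $v_\eps$, and set
\[
\B=\{\eps\in(0,1]: E_\eps(r)\geq0\text{ for all }r\geq0\}.
\]
Simple zeros are stable under $C^1$ perturbations. Thus Lemma~\ref{cauchy} gives, for $\bar\eps\in[0,1]$:
\begin{equation}\label{stable}
\text{if $v_{\bar\eps}(R)\neq0$, the number of zeros of $v_\eps$ in $[0,R]$ is finite and constant for $\eps$ near $\bar\eps$.}
\end{equation}

\begin{proposition}\label{jump}
The function $N$ is finite and constant near each point of $(0,1]\setminus\B$, and $N(\eps)\to\infty$ as $\eps\to0$. Consequently, $\B$ contains a sequence tending to $0$.
\end{proposition}

\begin{proof}
If $\bar\eps\in(0,1]\setminus\B$, there is $R$ such that $E_\eps(R)<0$ for $\eps=\bar\eps$, and hence for all $\eps$ near $\bar\eps$. For these $\eps$ we have $E_\eps<0$ on $[R,\infty)$. At a zero of $v_\eps$, however, $E_\eps=v_\eps'^2\geq0$. So $v_\eps$ has no zero in $[R,\infty)$, and \eqref{stable} gives the first claim.

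The function $w=r^{(n-1)/2}v_0$ solves
\[
w''+\Big(1-\frac{(n-1)(n-3)}{4r^2}\Big)w=0 .
\]
The coefficient exceeds $1/4$ for large $r$, so $v_0$ has infinitely many zeros by Sturm comparison with $\sin(r/2)$. The second claim follows from \eqref{stable} with $\bar\eps=0$ and $R$ arbitrarily large.

If $\B$ missed an interval $(0,\delta)$, then $N$ would be finite and constant there by connectedness. This contradicts the second claim.
\end{proof}

\begin{proposition}\label{decay}
If $\eps\in\B$, then $|v_\eps(r)|\leq Ce^{-r}$ for all $r\geq0$, with $C$ depending on $\eps$.
\end{proposition}

\begin{proof}
We drop the subscript $\eps$. By \eqref{ode} and \eqref{energy},
\[
(rE)'=E-2(n-1)v'^2,\qquad (vv')'=2v'^2-E-\eps v^2-\frac{n-1}{r}\,vv' .
\]
In the sum $E$ cancels, and the logarithm with it:
\begin{equation}\label{identity}
(rE+vv')'=-2(n-2)v'^2-\eps v^2-\frac{n-1}{r}\,vv' .
\end{equation}
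As $|v'|\leq1$, the last term is at most $\frac\eps2v^2+\frac{(n-1)^2}{2\eps r^2}$ in absolute value. Hence, for every $\eps\in(0,1]$,
\begin{equation}\label{lyapunov}
P:=rE+vv'+\frac{(n-1)^2}{2\eps r}\qquad\text{satisfies}\qquad P'\leq-\frac\eps2\,v^2 .
\end{equation}
For $\eps\in\B$ we have $P\geq-1$, so $\int_1^\infty v^2\,dr<\infty$. Since $v$ is Lipschitz, it follows that $v(r)\to0$ as $r\to\infty$.

Choose $R$ such that $v^2\leq e^{-2/\eps}$ on $[R,\infty)$. On this half-line $0\leq E\leq v'^2-v^2$, that is, $|v'|\geq|v|$. If $vv'>0$ at some $r_0\geq R$, then $v^2$ has a positive maximum in $(r_0,\infty)$, where $v'=0\neq v$. This is impossible. Therefore $(v^2)'=-2|v||v'|\leq-2v^2$ on $[R,\infty)$, and the estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
Let $\eps\in\B$ and define $u$ by \eqref{scaling} with $v=v_\eps$. Then $u$ is radial, belongs to $C^2(\rn)$ because $v'(0)=0$, and satisfies $-\Delta u+\omega u=u\log u^2$. Multiplying by $u$ and integrating over $B_R$, we get
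\[
\int_{B_R}|\nabla u|^2=\int_{B_R}(u^2\log u^2-\omega u^2)+\int_{\partial B_R}u\,\partial_\nu u .
\]
By Proposition~\ref{decay}, $u$ and $u\log u^2$ decay exponentially, and by \eqref{bounds}, $\nabla u$ is bounded. Letting $R\to\infty$, we obtain $u\in H^1_{\rm rad}(\rn)$ and
\[
\int|\nabla u|^2+\omega\int u^2=\int u^2\log u^2,
\]
where all the integrals converge absolutely. Thus $u$ solves \eqref{problem}. Since $u\log u^2\in L^2(\rn)$, it does so also in the weak sense, against every test function in $H^1(\rn)$. The last identity and \eqref{bounds} give
\begin{equation}\label{lower}
+\infty>J(u)=\frac12\int u^2\geq\frac18\,e^{\omega+1/\eps}\,\big|B_{\sqrt\eps/2}\big|
=\frac{e^\omega|B_1|}{2^{n+3}}\;\eps^{n/2}e^{1/\eps}.
\end{equation}
By Proposition~\ref{jump} we can let $\eps\to0$ along a sequence in $\B$, and then the right-hand side tends to $+\infty$. \qed

\section{Nodal properties of the solutions}
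\noindent
We first note that $N$ is finite on all of $(0,1]$. Outside $\B$ this is part of Proposition~\ref{jump}. For $\eps\in\B$ we saw that $v_\eps^2$ is nonincreasing on a half-line $[R,\infty)$. A zero in that half-line could not be simple, so there is none.

\subsection{The size of the jumps}
We write $P_\eps$ for the function in \eqref{lyapunov}.

\begin{lemma}\label{one}
If $\bar\eps\in\B$, then $N(\eps)\leq N(\bar\eps)+1$ for all $\eps$ near $\bar\eps$.
\end{lemma}

\begin{proof}
By Subsection~\ref{proofmain}, $r^{n-1}E_{\bar\eps}$ is integrable on $(0,\infty)$. As $n\geq2$ and $v_{\bar\eps}v_{\bar\eps}'\to0$, this gives $\liminf_{r\to\infty}P_{\bar\eps}(r)=0$. So there is $R$, larger than all the zeros of $v_{\bar\eps}$, such that
\begin{equation}\label{small}
\frac6\eps\,P_\eps(R)<e^{-3/(2\eps)}
\end{equation}
for $\eps=\bar\eps$, and hence for $\eps$ near $\bar\eps$. By \eqref{stable}, it suffices to show that \eqref{small} leaves $v_\eps$ at most one zero in $[R,\infty)$.

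Suppose that $R\leq a<b$ are zeros, and let $c\in(a,b)$ maximize $|v_\eps|$ on $[a,b]$. Then $v_\eps'(c)=0\neq v_\eps(c)$ and $E_\eps(c)\geq E_\eps(b)\geq0$, whence $v_\eps(c)^2\geq e^{-1/\eps}$. Using $|(v_\eps^3)'|\leq3v_\eps^2$, \eqref{lyapunov} and $P_\eps(b)\geq0$, we find
\[
e^{-3/(2\eps)}\leq|v_\eps(c)|^3\leq3\int_R^b v_\eps^2\,dr\leq\frac6\eps\,P_\eps(R),
\]
which contradicts \eqref{small}.
\end{proof}

\subsection{Proof of Theorem~\ref{nodal}}
The set $\{\eps\in[0,1]:N(\eps)\leq k\}$ is closed by \eqref{stable} and does not contain $0$. It contains $1/n$, because $v_{1/n}(r)=e^{-r^2/(2n)}$. Let $\eps_k>0$ be its least element. Then $N(\eps_k)\leq k$, while $N\geq k+1$ on $(0,\eps_k)$. Hence $\eps_k\in\B$ by Proposition~\ref{jump}, and $N(\eps_k)=k$ by Lemma~\ref{one}. For each $\eps\in(0,1]$ we have $\eps_k\leq\eps$ as soon as $k\geq N(\eps)$, so $\eps_k\to0$. Let $u_k$ be given by \eqref{scaling} with $\eps=\eps_k$ and $v=v_{\eps_k}$. It is a solution whose profile has exactly $k$ zeros, all simple, and $J(u_k)\to+\infty$ by \eqref{lower}. \qed

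\end{document}
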